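# An elementary proof of well-posedness for reflected and perturbed singular fractional SDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gassiat and Mądry proved strong existence, path-by-path uniqueness and stability for fractional SDEs with a distributional drift and a path-dependent term, such as reflection in a box. We give a short proof of their theorem, without stochastic sewing, Girsanov's theorem or stochastic calculus. Each Littlewood–Paley block of the drift is estimated on a single time grid by the Azuma–Hoeffding inequality. We also obtain the Lipschitz property of the Skorokhod map in $q$-variation, which the original proof quotes, from the intermediate value theorem.

## 1. Introduction

Let $W$ be a $d$-dimensional fractional Brownian motion on $[0,T]$ with Hurst index $H\in(0,1)$ and completed natural filtration $(\mathcal F_t)$. For a map $\Gamma$ from $C([0,T];\mathbb R^d)$ to itself, we study

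$$X=\Gamma\Big(x_0+\int_0^\cdot f(s,X_s)\,ds+W\Big).\tag{1}$$

### Notation and solutions

Paths are continuous, and $y_{st}=y_t-y_s$. We write $\|y\|_{q;[s,t]}$ for the $q$-variation seminorm and $V_q(y;t)=|y_0|+\|y\|_{q;[0,t]}$. The time arguments are omitted on $[0,T]$. Note that $\sup|y|\le V_q(y)$. For a field $A_t(x)$, $\|A\|_{q,R}$ is the $q$-variation of $t\mapsto A_t$ in the supremum norm on the closed ball $B_R$.

The sub-Gaussian norm of a random variable is $\|Z\|_G=\sup_{m\ge1}m^{-1/2}\|Z\|_{L^m}$.

Let $(\Delta_j)_{j\ge0}$ be the Littlewood–Paley blocks, with $\Delta_0$ the low-frequency one. The space $C^a=B^a_{\infty,\infty}$ has norm $\sup_j2^{ja}\|\Delta_jg\|_\infty$. We fix $p\in[1,\infty]$ and write $\|g\|_{(a)}$ for the norm of $L^pC^a=L^p([0,T];C^a)$. The averaged field is

$$(I^wg)_t(x)=\int_0^tg(s,w_s+x)\,ds,$$

a priori a distribution in $x$.

Solutions are defined as in [GM, Definition 4.1]. Suppose that $\|I^wf\|_{\nu,R}+\|\nabla I^wf\|_{\nu,R}<\infty$ for some $\nu<2$ and all $R$. A path $x$ *solves* (1) for the noise path $w$ if $\theta=x-w$ has finite $\nu$-variation for some $\nu<2$ and

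$$x=\Gamma\Big(x_0+\int_0^\cdot I^wf(ds,\theta_s)+w\Big).$$

The integral is the nonlinear Young integral recalled in Section 2.

### The theorems

We assume the following.

- **(Γ1)** $\Gamma(z)_t$ depends only on $z|_{[0,t]}$.
- **(Γ2)** For each $q\in[1,\infty)$ there is $L_q$ such that $V_q(\Gamma z-\Gamma z')\le L_qV_q(z-z')$ for all $z,z'$ of finite $q$-variation.
- **(Γ3)** For some $\beta\in(H\vee\frac12,1]$ and $\eta\in(0,1]$, the quantity $\Lambda(x)=\big\|\,\|\Gamma(x+W)-W\|_{1/\beta}^{\eta}\big\|_G$ is finite at $x=0$.

By Lemma 4 below, $\Lambda(x)\le\Lambda(0)+C|x|^\eta$ for all $x$.

**Theorem 1.** *Assume (Γ1)–(Γ3) and*

$$H(1-\alpha)+\frac1p<\min\Big\{\frac12,\ \eta(\beta-H)\Big\}.\tag{2}$$

*(i) For every $x_0\in\mathbb R^d$ and $f\in L^pC^\alpha$ there is an adapted process $X$ which, almost surely, is the only path solving (1).*

*(ii) There is $q<2$ with the following property. Let $X^1,X^2$ be the solutions with data $(x_0^i,f^i)$, where $\|f^i\|_{(\alpha)}\le M$ and $\Lambda(x_0^i)\le M$. Then for every $m\ge1$,*

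$$\|V_q(X^1-X^2)\|_{L^m}\le C(M,m)\big(|x_0^1-x_0^2|+\|f^1-f^2\|_{(\alpha-1)}\big).$$

*(iii) If $H\ge\frac12$, one can always take $\eta=1$. In this case (Γ3) follows from $\|\Gamma(W)-W\|_{1/\beta}<\infty$ almost surely.*

The two examples are the equation *reflected* in a box $\prod_i[l_i,u_i]$, with $-\infty\le l_i<u_i\le\infty$, and the *perturbed* equation

$$X^i_t=x^i_0+\int_0^tf^i(s,X_s)\,ds+W^i_t+a_i\max_{s\le t}X^i_s+b_i\min_{s\le t}X^i_s,$$

where $a_i,b_i<1$ and $|a_ib_i|<(1-a_i)(1-b_i)$.

**Theorem 2.** *Both examples have the form (1), where $\Gamma$ satisfies (Γ1)–(Γ3) with $\beta=1$, $\eta=\min\{1,H+\frac12\}$ and $\sup_x\Lambda(x)<\infty$. Hence (i) and (ii) hold, uniformly in the initial points, whenever $H(1-\alpha)+1/p<\min\{\frac12,1-H\}$. For time-independent $f$, this condition is*

$$\alpha>\Big(1-\frac1{2H}\Big)\vee\Big(2-\frac1H\Big).$$

### Previous results

Theorems 1 and 2 contain Theorems 4.1 and 1.1 of Gassiat and Mądry [GM]. For $H<\frac12$, condition (2) is exactly theirs. For $H>\frac12$, their condition $\alpha>2-\beta/H$ is (2) with $p=\infty$ and $\eta=1$.

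We have made two conventions of [GM] explicit. The left side of (Γ2) includes the initial value, and the stability constant depends on the tail bounds $\Lambda(x_0^i)$, as it does in their proof. The appendix shows that both are necessary for (ii) and that neither restricts (i).

To my knowledge, the proof in [GM] is the only one available. It follows the approach of Davie [D] and Catellier–Gubinelli [CG] for $\Gamma=\mathrm{id}$, and the stability argument of [GHM]. For $\Gamma=\mathrm{id}$, Galeati and Gerencsér [GG] avoid Girsanov's theorem and obtain a larger range when $p<\infty$, using new versions of Lê's stochastic sewing lemma [L]. Stochastic sewing also underlies the estimates for perturbed fractional Brownian motion in [ART, BLMy] and the recent work [BLMa] on integrable drifts.

### What is new

The contribution is the proof, which makes the following replacements.

| Task | In [GM] | Here |
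|---|---|---|
| Averaging along $W+\phi$ | Clark–Ocone formula, stochastic sewing with random controls, chaining | Azuma–Hoeffding and a union bound, on one grid per frequency |
| Transfer to solutions | Girsanov's theorem, with separate Novikov estimates for $H<\frac12$ and $H>\frac12$ | One sublinear inequality |
| Lipschitz bounds for the examples | Quoted from [FS1, FS2] | A time change (Lemma 6) |
| Tails of the reflection term | Concentration and a sharp Cameron–Martin variation embedding | Concentration and a variance bound |

The proof also covers $H=\frac12$, which [GM, Theorem 4.1] omits. It does not need their assumptions that $\Gamma$ is bounded on Hölder spaces, that $\eta\beta>\frac12$, or that $f$ is Hölder in time when $H>\frac12$.

Several ideas are borrowed. Hoeffding's inequality is applied to averages along unperturbed $W$ in [CG]. Freezing a perturbation over a short interval is in the spirit of [FP], and conditioning one step further back appears in [Ge]. A priori bounds replace Girsanov's theorem in [ART, GG]. Comparing an arbitrary solution with one good solution comes from [D, CG], and the linearisation used for stability is that of [GHM, GM].

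## 2. Standard facts

Constants $C,c>0$ may depend on $d$, $T$, the exponents and the $L_q$.

**(F1) Bernstein inequalities** [BCD, Lemmas 2.1 and 2.4]. We have $\|\nabla\Delta_jg\|_\infty\le C2^j\|\Delta_jg\|_\infty$. If $j\ge1$ and $P_v$ is convolution with the Gaussian law of covariance $v\,\mathrm{Id}$, then $\|P_v\Delta_jg\|_\infty\le Ce^{-cv4^j}\|\Delta_jg\|_\infty$.

**(F2) Local nondeterminism.** For $s<t$, the law of $W_t$ given $\mathcal F_s$ is Gaussian with deterministic covariance $v\,\mathrm{Id}$, where $v\ge c(t-s)^{2H}$. This follows from the Mandelbrot–Van Ness representation.

**(F3) Azuma–Hoeffding and the union bound.** A sum of $n$ martingale differences bounded by $\delta$ has sub-Gaussian norm at most $C\delta\sqrt n$. For any random variables, $\|\max_{i\le n}|Z_i|\|_G\le C\sqrt{\log(n+1)}\max_i\|Z_i\|_G$.

**(F4) Young's estimate** (the deterministic sewing lemma, see [DGHT]). Let $1\le\nu<2$. Let $t\mapsto A_t\in C^1(B_R)$ and $y:[0,T]\to B_R$ be continuous with finite $\nu$-variation. Then the Riemann sums $\sum A_{t_it_{i+1}}(y_{t_i})$ converge, and their limit satisfies

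$$\Big|\int_s^tA(du,y_u)-A_{st}(y_s)\Big|\le C_\nu\|\nabla A\|_{\nu,R;[s,t]}\|y\|_{\nu;[s,t]}.\tag{3}$$

The function $(s,t)\mapsto\|\nabla A\|^\nu_{\nu,R;[s,t]}$ is continuous and superadditive [FV, Proposition 5.8]. Therefore

$$V_\nu\Big(\int_0^\cdot A(ds,y_s)\Big)\le\|A\|_{\nu,R}+C_\nu\|\nabla A\|_{\nu,R}\|y\|_\nu.\tag{4}$$

If $A_t=\int_0^ta_s\,ds$ with $a\in L^1C^1(B_R)$, the integral is simply $\int a_s(y_s)\,ds$.

**(F5) Gaussian concentration** [Led]. Let $\mathcal H$ be the Cameron–Martin space of $W$. Suppose that $F$ is measurable and that, almost surely, $F(W)$ is finite and $|F(W+h)-F(W)|\le s\|h\|_{\mathcal H}$ for all $h\in\mathcal H$. Then $F(W)$ is integrable and

$$\mathbb P\big(F(W)\ge\mathbb EF(W)+u\big)\le e^{-u^2/(2s^2)},\qquad u>0.$$

This applies to an almost surely finite supremum of linear functionals with variances at most $s^2$. In particular, the $\frac H2$-Hölder norm of $W$ is sub-Gaussian. We use (F5) only to verify (Γ3).

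## 3. The averaging estimate

By (2), we can fix $\bar H>H$ and $\kappa>0$ such that

$$\bar H(1-\alpha)+\frac1p<\kappa<\min\Big\{\frac12,\ \eta(\beta-\bar H)\Big\}.\tag{5}$$

Define

$$\frac1q=1-\kappa,\qquad\frac1r=\min\Big\{1,\bar H+\frac12\Big\},\qquad\vartheta=\frac{\kappa}{1/r-\bar H}.$$

Then $q,r\in[1,2)$. Also $0<\vartheta<1$, because $\kappa<\min\{\frac12,1-\bar H\}$.

For $N\ge1$, consider the grid $t_k=kT/N$ and its cells $J_k=[t_k,t_{k+1}]$. We measure a perturbation $\phi$ of $W$ by

$$[\phi]=\sup_{N\ge1}\ N^{\kappa-1}\sum_{k=0}^{N-1}\min\big\{1,\ N^{\bar H}\operatorname{osc}_{J_k}\phi\big\}.$$

This quantity is subadditive and lower semicontinuous under uniform convergence, and $[\zeta\phi]\le[\phi]$ for $\zeta\in[0,1]$.

For $b,e\in(0,1]$, the bound $\min\{1,u\}\le u^e$ and Jensen's inequality give

$$\frac1N\sum_k\min\{1,N^{\bar H}\operatorname{osc}_{J_k}\phi\}\le N^{e\bar H}\Big(\frac1N\sum_k(\operatorname{osc}_{J_k}\phi)^{1/b}\Big)^{eb}\le N^{-e(b-\bar H)}\|\phi\|_{1/b}^e.$$

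Taking $(b,e)=(\beta,\eta)$ and $(b,e)=(1/r,\vartheta)$, we obtain

$$[\phi]\le\|\phi\|_{1/\beta}^\eta,\qquad[\phi]\le\|\phi\|_r^\vartheta.\tag{6}$$

**Proposition 3.** *Let $(a,\nu)$ be $(\alpha-1,q)$ or $(\alpha,r)$. Let $g\in L^pC^a$, let $\phi$ be a continuous adapted process, and let $R\ge1$. There is a random variable $\xi\ge0$ with $\|\xi\|_G\le C_R$ such that*

$$\sum_{j\ge0}\|I^{W+\phi}\Delta_jg\|_{\nu,R}\le\|g\|_{(a)}\big(\xi+C[\phi]\big).$$

*The constants do not depend on $g$ or $\phi$.*

*Proof.* We may assume that $g$ is scalar and $\|g\|_{(a)}=1$. Put $\sigma=\bar Ha-1/p$. By (5), $\sigma>-\kappa=1/q-1$ in the first case, and $\sigma>\bar H-\kappa>1/r-1$ in the second. So in both cases

$$\sigma>-\kappa\quad\text{and}\quad\sigma>\frac1\nu-1.\tag{7}$$

Fix $j$, put $\lambda=2^j$ and $g^j=\Delta_jg$, and use the grid with $N=N_j=\lceil\lambda^{1/\bar H}\rceil$ cells. Then $(N/2)^{\bar H}\le\lambda\le N^{\bar H}$. By (F1) and Hölder's inequality, for every $k$,

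$$\int_{J_k}\big(\|g^j_s\|_\infty+\lambda^{-1}\|\nabla g^j_s\|_\infty\big)\,ds\le\delta:=CN^{-1-\sigma}.\tag{8}$$

*Freezing $\phi$.* Put $\bar\phi_s=\phi_{t_{k-1}}$ for $s\in[t_k,t_{k+1})$, where $t_{-1}=0$, and let $F=I^{W+\bar\phi}g^j$. The difference $|g^j_s(x)-g^j_s(x')|$ is at most $2\min\{1,\lambda|x-x'|\}$ times the integrand in (8). Moreover, $|\phi_s-\bar\phi_s|$ is at most the sum of the oscillations of $\phi$ on the current and previous cells. Hence

$$\|I^{W+\phi}g^j-F\|_{1,R}\le4\delta N^{1-\kappa}[\phi].\tag{9}$$

*Concentration on the grid.* The variable

$$D_k(x)=F_{t_kt_{k+1}}(x)=\int_{J_k}g^j_s(W_s+\phi_{t_{k-1}}+x)\,ds$$

is $\mathcal F_{t_{k+1}}$-measurable, bounded by $\delta$, and $\lambda\delta$-Lipschitz in $x$. If $k\ge1$, then $j\ge1$ and $s-t_{k-1}\ge T/N$ on $J_k$. Since $\phi$ is adapted, (F2) and (F1) give

$$\big|\mathbb E[D_k(x)\mid\mathcal F_{t_{k-1}}]\big|\le C\delta\exp(-c\lambda^2N^{-2H})\le C\delta/N.$$

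The last inequality uses $\bar H>H$. Thus the absolute values of these conditional means, including the one for $k=0$, sum to at most $C\delta$.

After the conditional means are subtracted, the $D_k(x)$ with $k$ even form a martingale difference sequence bounded by $2\delta$. So do those with $k$ odd. By (F3),

$$\|F_{t_kt_l}(x)\|_G\le C\delta\sqrt{l-k},\qquad0\le k<l\le N.$$

Let

$$Z_j=\max_{k<l}\ \sup_{x\in B_R}\frac{|F_{t_kt_l}(x)|}{\delta\sqrt{l-k}}.$$

Replacing $B_R$ by a $(\lambda N)^{-1}$-net changes $Z_j$ by at most $1$, and leaves a maximum of at most $C_RN^2(\lambda N)^d$ variables. By (F3) again, $\|Z_j\|_G\le C_R\sqrt{1+j}$.

*The variation of $F$.* Take any partition of $[0,T]$, and measure increments of $F$ in the supremum norm on $B_R$. The total variation of $F$ on each cell is at most $\delta$. So the intervals contained in a cell contribute at most $N\delta^\nu$ to the sum of $\nu$-th powers of increments.

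Any other interval has $n\ge1$ grid points in its interior. Its increment is at most $2\delta+Z_j\delta\sqrt n\le(2+Z_j)\delta n^{1/\nu}$, and these numbers $n$ sum to at most $N$. Therefore

$$\|F\|_{\nu,R}\le(3+Z_j)\,\delta N^{1/\nu}.$$

Together with (9), this gives

$$\|I^{W+\phi}\Delta_jg\|_{\nu,R}\le CN_j^{1/\nu-1-\sigma}(3+Z_j)+CN_j^{-\kappa-\sigma}[\phi].$$

Both exponents are negative by (7), and $N_j$ grows geometrically. Sum over $j$, and let $\xi$ be the sum of the first terms. ∎

## 4. Proof of Theorem 1

### Two deterministic lemmas

Let $\mathcal V$ be the set of paths with finite $\rho$-variation for some $\rho<\infty$. Almost surely $W\in\mathcal V$.

**Lemma 4.** *Assume (Γ1) and (Γ2). For $z,z'\in\mathcal V$, $\nu\ge1$ and $t\le T$,*

$$V_\nu(\Gamma z-\Gamma z';t)\le L_\nu V_\nu(z-z';t).$$

*Moreover, $\Gamma$ maps adapted processes with paths in $\mathcal V$ to adapted processes.*

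*Proof.* By (Γ1), we may stop both paths at $t$. We may also assume that the right side is finite. Choose $\rho$ such that both paths have finite $\rho$-variation.

The dyadic piecewise linear interpolations $z^n$ of $z$ on $[0,t]$ converge uniformly with bounded $\rho$-variation, hence in $V_{\rho+1}$. By (Γ2), $\Gamma(z^n)\to\Gamma(z)$ and $\Gamma(z^n+z'-z)\to\Gamma(z')$ uniformly. Apply (Γ2) with exponent $\nu$ to $z^n$ and $z^n+z'-z$, and use lower semicontinuity of $V_\nu$.

Adaptedness is preserved because $\Gamma(z^n)_t$ is a continuous function of finitely many values of $z$ on $[0,t]$. ∎

**Lemma 5.** *Let $1\le\nu<2$, let $z,z'\in\mathcal V$ satisfy $V_\nu(z-z')<\infty$, and let $y=\Gamma z-\Gamma z'$ take values in $B_R$. Suppose that*

$$z-z'=e+\int_0^\cdot A(ds,y_s),$$

*where $A$ is as in (F4) and $A_t(0)=0$ for all $t$. Then, with $C$ depending only on $\nu$ and $L_\nu$,*

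$$V_\nu(z-z')\le2\exp\big(C\|\nabla A\|_{\nu,R}^\nu\big)V_\nu(e).$$

*Proof.* Put $u=\int_0^\cdot A(ds,y_s)$, $U(t)=V_\nu(e)+\|u\|_{\nu;[0,t]}$ and $\omega(s,t)=\|\nabla A\|_{\nu,R;[s,t]}^\nu$. Since $A_{st}(0)=0$, we have $|A_{st}(y_s)|\le\omega(s,t)^{1/\nu}|y_s|$. So (3) and Lemma 4 give

$$|u_{st}|\le C\omega(s,t)^{1/\nu}V_\nu(y;t)\le C_1\omega(s,t)^{1/\nu}U(t).$$

By superadditivity of $\omega$, the same bound holds for $\|u\|_{\nu;[s,t]}$. Hence $U(t)\le U(s)+C_1\omega(s,t)^{1/\nu}U(t)$.

Split $[0,T]$ into at most $1+(2C_1)^\nu\omega(0,T)$ intervals on which $C_1\omega^{1/\nu}\le\frac12$. On each of them $U$ at most doubles. Finally, $U(0)=V_\nu(e)$ and $V_\nu(z-z')\le U(T)$. ∎

### Parts (i) and (ii)

Call $f\in L^pC^\alpha$ *band-limited* if only finitely many blocks $\Delta_jf$ are nonzero. Constants may now depend on the bound $M$ for $\|f\|_{(\alpha)}$ and $\Lambda(x_0)$, and on $m$.

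**Step 1: band-limited drifts.** For such $f$, the function $s\mapsto\|f_s\|_\infty+\|\nabla f_s\|_\infty$ is integrable. On paths $h$ of bounded variation with $h_0=0$, define

$$\Phi h=\int_0^\cdot f\big(s,\Gamma(x_0+W+h)_s\big)\,ds.$$

By Lemma 4,

$$\|\Phi h-\Phi h'\|_{1;[0,t]}\le L_1\int_0^t\|\nabla f_s\|_\infty\|h-h'\|_{1;[0,s]}\,ds.$$

So Picard iteration from $0$ converges to an adapted fixed point $h$, and $X=\Gamma(x_0+W+h)$ solves (1) classically.

**Step 2: an a priori bound.** Write

$$\phi:=X-W=K+\big(\Gamma(x_0+W+h)-\Gamma(x_0+W)\big),\qquad K=\Gamma(x_0+W)-W.$$

By (6) and Lemma 4, $[\phi]\le\|K\|_{1/\beta}^\eta+(L_r\|h\|_r)^\vartheta$, which is almost surely finite. Since $h=I^{W+\phi}f(0)$, Proposition 3 with $(a,\nu)=(\alpha,r)$ gives

$$[\phi]\le\|K\|_{1/\beta}^\eta+C\big(\xi+[\phi]\big)^\vartheta.$$

As $\vartheta<1$, the last term is at most $\frac12(\xi+[\phi])+C$. Thus $[\phi]\le2\|K\|_{1/\beta}^\eta+\xi+C$, and

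$$\big\|[X-W]\big\|_G\le C.\tag{10}$$

From now on, Proposition 3 is used only with $(a,\nu)=(\alpha-1,q)$.

**Step 3: stability for band-limited drifts.** Let $X^i=\Gamma(z^i)$, where $z^i=x_0^i+W+h^i$, be two solutions from Step 1. Put $y=X^1-X^2$ and $Y^\zeta=\zeta X^1+(1-\zeta)X^2$. Then $z^1-z^2=e+\int_0^\cdot d\Theta_s\,y_s$, where

$$e=x_0^1-x_0^2+I^{X^2}(f^1-f^2)(0),\qquad\Theta=\int_0^1I^{Y^\zeta}(\nabla f^1)(0)\,d\zeta.$$

We have $[Y^\zeta-W]\le[X^1-W]+[X^2-W]$ and $\|\nabla f^1\|_{(\alpha-1)}\le C$. Proposition 3, (10) and Minkowski's inequality give

$$\big\|\,\|\Theta\|_q\big\|_G\le C,\qquad\|V_q(e)\|_G\le|x_0^1-x_0^2|+C\|f^1-f^2\|_{(\alpha-1)}.$$

Since $q<2$, the first bound controls every moment of $\exp(C\|\Theta\|_q^q)$. Apply Lemma 5 with $A_t(x)=\Theta_tx$, and then the Cauchy–Schwarz inequality. This gives

$$\|V_q(z^1-z^2)\|_{L^m}\le C\big(|x_0^1-x_0^2|+\|f^1-f^2\|_{(\alpha-1)}\big).\tag{11}$$

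By Lemma 4, the same bound holds for $X^1-X^2$.

**Step 4: existence and stability in general.** Let $f^n=\sum_{j\le n}\Delta_jf$, and let $X^n,h^n$ be given by Step 1. The truncations $f\mapsto f^n$ are uniformly bounded on each $L^pC^a$, and $\|f^{n+1}-f^n\|_{(\alpha-1)}\le C2^{-n}$. By (11), $h^n$ converges almost surely in $V_q$ to an adapted process $h$. By Lemma 4,

$$V_q(X^n-X)\to0,\qquad\text{where }X:=\Gamma(x_0+W+h).$$

Fatou's lemma extends (10) and the stability estimate to these limits.

We now check that $X$ solves (1). Apply Proposition 3 with $\phi=0$ to $f$ and $\nabla f$, and with $\phi=X-W$ to $\nabla f$. Almost surely, for all $R\in\mathbb N$,

$$\|I^W(f^n-f)\|_{q,R}+\|\nabla I^W(f^n-f)\|_{q,R}\to0,\qquad\sup_n\|\nabla I^Xf^n\|_{q,R}<\infty.\tag{12}$$

Here the limit of $I^Wf^n$ is identified as $I^Wf$ because $f^n\to f$ in $L^1C^{\alpha-1}$. In particular, $I^Wf$ has the regularity required in the definition of a solution. Fix a sample for which all these statements hold and $\|K\|_{1/\beta}<\infty$. The rest of the argument is deterministic.

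For $\nu\in[q,2)$ and paths $\theta$ of finite $\nu$-variation, put

$$Q_n(\theta)=\int_0^\cdot f^n(s,W_s+\theta_s)\,ds,\qquad Q(\theta)=\int_0^\cdot I^Wf(ds,\theta_s).$$

By (4) and (12), $Q_n\to Q$ in $V_\nu$, uniformly on $V_\nu$-bounded sets. Each $Q_n$ is continuous for $V_\nu$, hence so is $Q$.

Take $\nu=q\vee(1/\beta)<2$. By the decomposition in Step 2, $\theta=X-W$ has finite $\nu$-variation. Also $X^n-W\to\theta$ in $V_\nu$. Thus $h=\lim_nQ_n(X^n-W)=Q(\theta)$, and $X$ solves (1).

**Step 5: path-by-path uniqueness.** Let $x=W+\theta'$ be any solution for the same sample. Increase $\nu<2$ so that $\theta'$ has finite $\nu$-variation. Put $y=x-X$ and $A^n=I^Xf^n-I^Xf^n(0)$. Then

$$Q_n(\theta')-Q_n(\theta)=\int_0^\cdot\big(f^n(s,X_s+y_s)-f^n(s,X_s)\big)\,ds=\int_0^\cdot A^n(ds,y_s).$$

Consequently

$$Q(\theta')-Q(\theta)=e^n+\int_0^\cdot A^n(ds,y_s),\qquad V_\nu(e^n)\to0.$$

Apply Lemma 5 to $z=x_0+W+Q(\theta')$ and $z'=x_0+W+Q(\theta)$, with an integer $R\ge\sup|y|$. By (12), the exponential factor is bounded in $n$. Letting $n\to\infty$ gives $z=z'$, so $x=X$.

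### Part (iii)

Let $H\ge\frac12$. The increments of each coordinate $W^i$ are nonnegatively correlated. So for any partition and any signs,

$$\operatorname{Var}\Big(\sum_k\pm W^i_{t_kt_{k+1}}\Big)\le\operatorname{Var}W^i_T=T^{2H}.$$

Every $h\in\mathcal H$ has the form $h_t=\mathbb E[ZW_t]$ with $\|Z\|_{L^2}=\|h\|_{\mathcal H}$. By Cauchy–Schwarz, $\|h^i\|_1\le T^H\|h\|_{\mathcal H}$. By Lemma 4, (F5) therefore applies to $F(w)=\|\Gamma(w)-w\|_{1/\beta}$ as soon as $F(W)$ is almost surely finite. This gives (Γ3) with $\eta=1$. ∎

## 5. Proof of Theorem 2

Both maps act coordinatewise, so we take $d=1$. The next lemma yields, for continuous paths and constant barriers, the Lipschitz estimates of Falkowski and Słomiński [FS1, FS2].

**Lemma 6.** *Let $k,v$ be real paths. Suppose that $k$ is nonincreasing on every interval where $k>v$, and nondecreasing on every interval where $k<v$. If $k_0=v_0$, then $k=v\circ\tau$ for a nondecreasing map $\tau$. In general, for every $\nu\ge1$,*

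$$\|k\|_\nu\le|k_0-v_0|+\|v\|_\nu.$$

*Proof.* Suppose that $k_0=v_0$. Let $g(t)$ be the last time in $[0,t]$ at which $k=v$. Then $k$ is monotone on $[g(t),t]$. If $k_t>v_t$, we have $v_{g(t)}=k_{g(t)}\ge k_t>v_t$, and the case $k_t<v_t$ is symmetric. So $k_t$ always lies between $v_{g(t)}$ and $v_t$. Let $\tau(t)$ be the first time in $[g(t),t]$ at which $v$ equals $k_t$.

Let $s<t$. If $g(t)\ge s$, then $\tau(s)\le s\le\tau(t)$. Otherwise $g(s)=g(t)$, and $k_s$ lies between $v_{g(t)}$ and $k_t=v_{\tau(t)}$. The intermediate value theorem then gives $\tau(s)\le\tau(t)$. Thus $\tau$ is nondecreasing, and $\|k\|_\nu\le\|v\|_\nu$.

In general, extend the paths to $[-1,0]$, keeping $k$ constant and letting $v$ run linearly from $k_0$ to $v_0$. ∎

### Reflection in $[l,u]$

For a path $z$ with $z_0\in[l,u]$, the Skorokhod problem has a unique solution $x=\Gamma z=z+k^+-k^-$ with values in $[l,u]$ (see [KLRS]). Here $k^\pm$ are continuous and nondecreasing and start at $0$. The path $k^+$ increases only when $x=l$, and $k^-$ only when $x=u$. This map satisfies (Γ1). If $z_0\notin[l,u]$, we first translate $z$ to start at the nearest point of $[l,u]$. That operation is $1$-Lipschitz for every $V_\nu$.

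*Proof of (Γ2).* Let $x=\Gamma z$ and $x'=\Gamma z'$. Put $k=(x-z)-(x'-z')$ and $v=z'-z$, so that $k-v=x-x'$. On an interval where $x>x'$, we have $x>l$ and $x'<u$, so $k$ is nonincreasing. The case $x<x'$ is symmetric. Lemma 6 gives $\|k\|_\nu\le V_\nu(z-z')$, and hence $V_\nu(x-x')\le2V_\nu(z-z')$.

*Proof of (Γ3).* Take $z=x_0+W$ with $x_0\in[l,u]$. Put $\varepsilon=\min\{1,u-l\}$ and

$$S_n=\sup\Big\{\sum_{i=1}^n(W_{s_i}-W_{t_i}):\ 0\le s_1\le t_1\le\dots\le s_n\le t_n\le T\Big\}.$$

Suppose that $k^+_T\ge(n+1)\varepsilon$. For $0\le i\le n$, let $t_i$ be the first time at which $k^+=(i+1)\varepsilon$. Then $x_{t_i}=l$. For $i\ge1$, let $s_i$ be the last time in $[t_{i-1},t_i]$ at which $x=u$, or $s_i=t_{i-1}$ if there is none. In both cases $k^-$ is constant on $[s_i,t_i]$, and

$$W_{s_i}-W_{t_i}=(x_{s_i}-l)+k^+_{s_it_i}\ge\varepsilon.$$

Therefore $S_n\ge n\varepsilon$.

The $\frac H2$-Hölder bound on $W$ gives $\mathbb ES_n\le Cn^{1-H/2}$. If $H\le\frac12$, increments over nonoverlapping intervals are nonpositively correlated, so each sum in $S_n$ has variance at most $\sum_i(t_i-s_i)^{2H}\le T^{2H}n^{1-2H}$. If $H\ge\frac12$, they are nonnegatively correlated, so the variance is at most $\operatorname{Var}W_T=T^{2H}$. In both cases the bound is $T^{2H}n^{2-2\eta}$, with $\eta=\min\{1,H+\frac12\}$. By (F5),

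$$\mathbb P\big(k^+_T\ge(n+1)\varepsilon\big)\le\mathbb P(S_n\ge n\varepsilon)\le C\exp(-cn^{2\eta}).$$

The same holds for $k^-$ by symmetry. The constants do not depend on $x_0$, so $\sup_x\Lambda(x)<\infty$ with $\beta=1$.

### The perturbed equation

Let $Sz_t=\max_{s\le t}z_s$. Lemma 6 applies to $k=Sz-Sz'$ and $v=z-z'$. Indeed, on an interval where $k>v$ we have $Sz>z$, so $Sz$ is constant and $k$ is nonincreasing. The other case is symmetric. Thus $S$ is $1$-Lipschitz for every $V_\nu$, as it is for the supremum norm.

We construct $\Gamma$ as in [CPY]. A path $m$ equals $Sv$ exactly when $m$ is nondecreasing and $m-v$ is nonnegative and vanishes at $0$ and on the support of $dm$. For $a<1$, it follows that $m=S(v+am)$ if and only if $(1-a)m=Sv$. So $x=z+am^++bm^-$ has running maximum $m^+$ and running minimum $m^-$ if and only if

$$(1-a)m^+=S(z+bm^-),\qquad(1-b)m^-=-S(-z-am^+).$$

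Substituting the second equation into the first gives a contraction in the supremum norm, with ratio $|ab|/((1-a)(1-b))<1$. Its fixed point defines $\Gamma z=x$. Uniqueness on each $[0,t]$ gives (Γ1).

For two inputs $z,z'$, let $d^\pm$ be the $V_\nu$-distances between the corresponding paths $m^\pm$. These are finite because the paths are monotone. They satisfy

$$(1-a)d^+\le V_\nu(z-z')+|b|\,d^-,\qquad(1-b)d^-\le V_\nu(z-z')+|a|\,d^+.$$

Hence $d^\pm\le CV_\nu(z-z')$, which gives (Γ2).

Now compare $z=x_0+W$ with the constant path $x_0$, for which $m^\pm$ are constant. By monotonicity, $\|m^\pm\|_1=\|m^\pm\|_{2/H}\le C\|W\|_{2/H}$. The right side is sub-Gaussian and does not depend on $x_0$. So $\sup_x\Lambda(x)<\infty$ with $\beta=1$ and any $\eta\le1$.

### The exponents

If $H\le\frac12$, then $\eta(1-H)=\frac12+H(\frac12-H)\ge\frac12$. If $H\ge\frac12$, then $\eta=1$. In both cases the right side of (2) is $\min\{\frac12,1-H\}$. This proves Theorem 2. ∎

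## Appendix: the two conventions on initial values

Nothing in this appendix is used in the proofs above.

**The initial value in (Γ2).** In [GM], the left side of (Γ2) is written as a seminorm. The stability estimate at $t=0$ forces $z_0\mapsto\Gamma(z)_0$ to be Lipschitz, so the full norm is necessary for (ii). For (i) the seminorm suffices: replace $\Gamma(z)$ by $\Gamma(z)-\Gamma(z)_0+\Gamma(x_0)_0$, where $x_0$ denotes the constant path. The new map satisfies (Γ2) and agrees with $\Gamma$ on paths starting at $x_0$.

**The dependence on $\Lambda$.** For general $\Gamma$, the constant in (ii) cannot be uniform in the initial points. Let $G_n(y)=n\tanh(ny)$, which is nondecreasing in $y$ and $2$-Lipschitz in $n\ge0$. For a real path $z$, put $\Gamma z=z_0+Y$, where

$$Y_t=z_{0t}-\int_0^tG_{|z_0|}(Y_s)\,ds.$$

Clearly (Γ1) holds, and (Γ3) holds with $\beta=\eta=1$ because $\Gamma(W)=W$. For (Γ2), put $n=|z_0|$ and $n'=|z'_0|$, and apply Lemma 6 to

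$$k=\int_0^\cdot\big(G_n(Y'_s)-G_n(Y_s)\big)\,ds,\qquad v=z'_{0\cdot}-z_{0\cdot}+\int_0^\cdot(G_n-G_{n'})(Y'_s)\,ds,$$

for which $k-v=Y-Y'$.

The Hölder assumption of [GM] also holds. Extend $Y$ and $z_{0\cdot}$ by zero to negative times, and compare them with their shifts by $s$. The identity $k=v\circ\tau$ gives $\sup_t|Y_{t,t+s}|\le2\sup_t|z_{t,t+s}|$.

In dimension two, let $\Gamma$ act in this way on the first coordinate only. Take $f(x)=(0,g(x_1))$, where $g$ is $1$-periodic and $\alpha$-Hölder but not Lipschitz, and $\alpha\in(0,1)$ satisfies (2) with $p=\infty$. Start from $(n+c,0)$ and let the integer $n$ tend to infinity.

Then $Y\to0$ uniformly. Indeed, if $|Y_t|>2\varepsilon$ and $s$ is the last earlier time with $|Y_s|=\varepsilon$, then $|W^1_{st}|>\varepsilon+G_{n+c}(\varepsilon)(t-s)$. This is impossible for large $n$. So the second coordinate of $X_T$ tends to $Tg(c)+W^2_T$. By Fatou's lemma, a uniform constant in (ii) would make $g$ Lipschitz, a contradiction.
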